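\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Err}{\mathrm{Err}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Snell rays in discretized spacetimes]{Convergence and non-convergence of Snell rays \\ in discretized spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

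\begin{document}

\begin{abstract}
A smooth cone structure is replaced by one that is constant on each cell of a mesh of size $h$, and light is traced through the cells by Snell's law. Javaloyes, Markvorsen, Pend\'as-Recondo and S\'anchez proposed this scheme and expected its rays to converge to the lightlike geodesics. We prove that, if total reflections are included, they converge in the mean with respect to the Liouville measure. This holds on all shape-regular polyhedral meshes, which may be unstructured, adaptive and non-conforming, with faces of any causal character. Up to logarithms, the mean error is $O(h^{1/4})$ in spacetime dimension at least four and $O(h^{1/13})$ in dimension three. For Cartesian grids we obtain the optimal order $h^{1/2}$. Ray by ray, the expectation is false: in a static isotropic medium on a Cartesian grid, there is an open set of initial data for none of which the rays converge as $h\to0$. Applications to lightcones and to the transport of radiation are given.
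\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
An old way of finding the path of light in an inhomogeneous medium is to cut the medium into small homogeneous pieces and to apply Snell's law whenever the ray passes from one piece to the next. This paper determines in which sense the resulting broken lines approximate the true rays. The medium is a smooth cone structure, so the results cover Lorentzian and Finsler spacetimes as well as classical anisotropic and time-dependent media.

\subsection{Snell's law and the discretization problem}
Javaloyes, Markvorsen, Pend\'as-Recondo and S\'anchez \cite{JMPS} derived from Fermat's principle the laws of refraction and reflection at an interface between two cone structures (see also the survey \cite{CJ26}). One of their main motivations is a numerical method, described in \cite[\S~7.2]{JMPS}: freeze the cone on each cell of a spacetime grid, follow straight lightlike lines inside the cells, and refract them at the faces. They state the expectation that these curves tend to the cone geodesics of the smooth structure under refinement, and leave the matter for future work.

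The difficulty is that the method is not consistent in the sense of numerical analysis. The momentum of a smooth ray changes in the direction of the gradient of the medium, whereas that of a broken ray can change only in the direction normal to a face. Hence the error made in one cell has the same order $h$ as the quantity being computed, and a ray crosses about $1/h$ cells. Moreover, the jump of the momentum grows as the incidence becomes grazing. Convergence can only come from cancellations between different cells, and an unstructured mesh has no symmetry that produces them.

\subsection{Piecewise constant media and averaging}
The closest convergence theorem known to us is due to Gonzalez, Schmidt and Ortiz \cite{GSO}. They replace a mechanical potential by a step function whose interfaces are level sets of the potential, and prove convergence of the trajectories under a transversality condition. There the normal to each interface is the direction of the force, so the inconsistency above does not arise. Numerical schemes that incorporate refraction and reflection at given interfaces have been developed in \cite{JW,TJ}.

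Several known forms of averaging lie behind our proofs:
\begin{itemize}
\item Velocity averaging \cite{GLPS} was used by DiPerna and Lions \cite{DL} to pass to the limit in kinetic equations whose forces converge weakly in $L^2$. Our force is a singular measure, carried by the set where the solution jumps, so their argument does not apply as it stands. The $L^2$ estimate that we use is a form of the smoothing property of the light ray transform (compare \cite{GS}).
\item The idea of integrating a rough field along a curve before estimating it appears in the work of Champagnat and Jabin \cite{CJ10} and of Catellier and Gubinelli \cite{CG} on uniqueness for ordinary differential equations.
\item For smooth systems with fast periodic phases, Neishtadt's theorem gives a mean error of the order of the square root of the small parameter, while individual orbits may be captured by resonances (see \cite[Chapter~6]{AKN}). Our results for Cartesian grids are a discontinuous counterpart of this picture.
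\end{itemize}

\subsection{Our approach and main results}
We work on $Q=\R\times\R^n$, $n\geq2$, with meshes of convex polytopes. A {\em Snell ray} is refracted at each face along the locally horismotic branch identified in \cite{JMPS}, and it is totally reflected when that branch does not exist. The main result (Theorem~\ref{thm:main}) can be summarized as follows:
\begin{quote}
Let $\Err_h(x,p)$ be the uniform distance on $[0,T]$, in position and momentum and truncated at $1$, between the Snell ray and the cone geodesic with initial position $x$ and momentum $p$. On any shape-regular mesh with cells of diameter at most $h$, and for any compact set $B$ of initial data,
\[
\int_B\Err_h\,dx\,dp\leq C\,h^{\beta}|\log h|^{C},\qquad
\beta=\begin{cases}1/4,& n\geq3,\\ 1/13,& n=2.\end{cases}
\]
\end{quote}
No periodicity, randomness or alignment of the mesh is assumed. Neighboring cells may have unrelated sizes, faces may be lightlike, and the geodesics may pass through caustics. On Cartesian grids the bound improves to $Ch^{1/2}$ (Theorem~\ref{thm:grid}, which for $n=2$ assumes that $\partial_t$ is timelike).

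Theorem~\ref{thm:failure} shows that statements of this kind are the right ones. For a mirage discretized on a Cartesian grid, there is a ball of initial data on which $\limsup_{h\to0}\Err_h>0$ at every point. Along any prescribed sequence of mesh sizes, convergence fails on a residual subset of the ball. The offending rays are transverse to the interfaces and locally horismotic. The same example shows that the order $h^{1/2}$ is optimal and that total reflections cannot be omitted from the scheme.

The proof of the main result has three ingredients. First, Snell's law preserves the Liouville measure, and the flux through a face compensates exactly for the large jumps at grazing incidence. Second, the error in the force is the derivative of a small function, so it cancels along most smooth geodesics. Third, this cancellation can be transferred to the broken ray on any time interval where the two curves stay much closer than the size of a cell. We select such intervals by a dyadic stopping argument of Calder\'on--Zygmund type. The number of rejected intervals is controlled by the error that we are estimating, but it enters only through its square root, and so the estimate closes.

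\subsection{Applications and open questions}
Under dyadic refinement almost every Snell ray converges, and the lightcone of almost every event is recovered (Corollary~\ref{cor:ae}). Radiation transported along Snell rays converges in total variation (Corollary~\ref{cor:transport}).

We do not claim that $\beta$ is optimal. For $n\geq3$, our results place the best exponent valid for all meshes between $1/4$ and $1/2$, and its exact value remains open.

\subsection{Outline of the paper}
The rest of the paper is arranged as follows:
\begin{itemize}
\item \S~\ref{sec:prelim}: Cone geodesics and Snell's law are written in Hamiltonian form.
\item \S~\ref{sec:setting}: We define the discretizations, their rays and the error.
\item \S~\ref{sec:liouville}: We estimate the jump at one face, prove the invariance of the Liouville measure, and reduce the problem to a bound on the defect in Hamilton's equations.
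\item \S~\ref{sec:main}: We prove convergence on arbitrary meshes.
\item \S~\ref{sec:grid}: We obtain the optimal order and the counterexample for Cartesian grids.
\item \S~\ref{sec:applications}: We derive the applications.
\item Appendix~\ref{app}: We prove the stationary phase estimate used in \S~\ref{sec:main}.
\end{itemize}

\section{Preliminaries on cone structures}
\label{sec:prelim}
We use the terminology of \cite{JS20,JMPS}. Points of $Q=\R\times\R^n$, $n\geq2$, are written $z=(t,x)$, and $\C$ is a smooth, strongly convex cone structure on $Q$ for which $t$ is a temporal function. Norms, areas and volumes are Euclidean.

\subsection{The Hamiltonian and cone geodesics}
The set $K_z$ of all $v\in\R^n$ such that $(1,v)$ is causal at $z$ is a compact convex body with smooth, strongly convex boundary. It need not contain the origin.

\begin{defi}
The {\em Hamiltonian} of $\C$ is $H(z,p)\coloneqq\max\{p\cdot v: v\in K_z\}$.
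\end{defi}

This function is convex and positively homogeneous of degree $1$ in $p$. For $p\neq0$ it is smooth, and $H_{pp}$ is positive definite on $p^\perp$. The vector $(1,H_p)$ is lightlike. The hyperplane tangent to the cone along it is the kernel of the covector
\[
\xi=-H(z,p)\,dt+p\cdot dx,
\]
which is negative on timelike vectors.

We assume throughout that, on $Q\times S^{n-1}$, the function $H$ and each of its derivatives are bounded and $H_{pp}|_{p^\perp}$ is uniformly positive definite. This is no restriction for the study of rays in a compact region, since $H$ can be replaced by $\chi H+(1-\chi)|p|$ with a cutoff function $\chi(z)$.

The cone geodesics parametrized by $t$ are the curves $(t,x(t))$ given by
\begin{equation}
\label{eq:hamilton}
\dot x=H_p(t,x,p),\qquad \dot p=-H_x(t,x,p).
\end{equation}
Indeed, they are the lightlike pregeodesics of any compatible Lorentz-Finsler metric \cite[Theorem~6.6]{JS20}. Up to sign, the Legendre map of that metric takes its lightlike geodesics to the characteristics of the hypersurface of $T^*Q$ formed by the covectors $\xi$ above, and \eqref{eq:hamilton} describes these characteristics. The flow of \eqref{eq:hamilton} is complete on $\R^n\times(\R^n\setminus\{0\})$ and preserves the {\em Liouville measure} $dw=dx\,dp$, where $w=(x,p)$.

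\subsection{Snell's law in terms of covectors}
Consider two constant cones, with Hamiltonians $H^-$ and $H^+$, separated by a hyperplane. Let $\nu=(\nu_0,\nu')\in\R\times\R^n$ be its unit normal pointing to the side of $H^+$. A ray with momentum $p$ arrives from the side of $H^-$ with {\em normal speed}
\[
a\coloneqq\nu\cdot(1,\nabla H^-(p))>0.
\]
The covectors that agree with $\xi=(-H^-(p),p)$ on the hyperplane are $\xi+\lambda\nu$, $\lambda\in\R$. We therefore introduce the convex functions
\[
g^\pm(\lambda)\coloneqq-H^-(p)+\lambda\nu_0+H^\pm(p+\lambda\nu').
\]
Note that $g^-(0)=0$ and $(g^-)'(0)=a$. Zeros with $p+\lambda\nu'=0$ will be disregarded.

\begin{defi}
\label{def:snell}
If $g^+$ has a zero $\lambda$ with positive derivative, the ray is {\em refracted}: it crosses the hyperplane with momentum $p+\lambda\nu'$. If there is no such zero and $g^-$ has a zero $\lambda$ with negative derivative, the ray is {\em (totally) reflected} with momentum $p+\lambda\nu'$. In any other case the ray ends.
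\end{defi}

\begin{rem}
\label{rem:snell}
By convexity, $\lambda$ is unique in each case. The rule agrees with \cite{JMPS}:
\begin{enumerate}
\item The kernels of $\xi$ and $\xi+\lambda\nu$ have the same intersection with the interface. This is the law of refraction, or of reflection, of \cite[Theorem~4.3 and Corollary~4.8]{JMPS}.
\item For any refraction transverse to the interface, that law says that the two covectors have proportional restrictions to the interface. The factor is positive exactly when the refraction is straight oriented in the sense of \cite[Definition~6.5]{JMPS}. By \cite[Theorem~6.7]{JMPS}, this happens if and only if the broken curve is locally horismotic, that is, a {\em Snell cone geodesic}. Thus Definition~\ref{def:snell} selects the transverse locally horismotic refraction whenever there is one.
\end{enumerate}
\end{rem}

\section{General setting}
\label{sec:setting}
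We fix $\Lambda\geq1$ and a large integer $N$, depending only on $n$, which is specified in the proof of Lemma~\ref{lem:xray}.

\begin{defi}
\label{def:mesh}
A {\em discretization} of $\C$ with mesh size $h$ is a locally finite covering of $Q$ by compact convex polytopes $\sigma$ with non-empty, pairwise disjoint interiors, called {\em cells}. Each cell carries a {\em size} $h_\sigma\in\{h,h/2,h/4,\ldots\}$ and a constant cone with Hamiltonian $H_\sigma$, subject to the following conditions:
\begin{itemize}
\item[(D1)] Each cell $\sigma$ has at most $\Lambda$ facets, and $\diam\sigma\leq\Lambda h_\sigma$.
\item[(D2)] A ball of radius $r$ meets at most $\Lambda$ cells of size $r$, and the cells that meet a ball of radius $1$ satisfy $\sum h_\sigma^{n+1}\leq\Lambda$.
\item[(D3)] $\|H_\sigma-H(z,\cdot)\|_{C^N(S^{n-1})}\leq\Lambda h_\sigma$ for all $z\in\sigma$.
\end{itemize}
\end{defi}

\begin{rem}
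These conditions hold, with $\Lambda$ independent of $h$, in the usual situations:
\begin{enumerate}
\item Call a family of meshes {\em shape-regular} if the cells have boundedly many facets and each one contains a ball whose radius is a fixed fraction of its diameter. If the diameters are at most $h$, let $h_\sigma$ be the smallest admissible size with $h_\sigma\geq\diam\sigma$. Then (D2) follows by comparing volumes.
\item Arbitrarily thin cells are also allowed, with $h_\sigma=h$, as long as (D1) holds and boundedly many cells meet each ball of radius $h$.
\item After enlarging $\Lambda$, (D3) holds if each cell receives the cone of $\C$ at any one of its points.
\end{enumerate}
\end{rem}

Near a point that belongs to exactly two cells, these cells are complementary half-spaces. The points that belong to three or more cells lie, locally, in finitely many affine subspaces of codimension $2$.

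\begin{defi}
\label{def:ray}
The {\em Snell ray} with initial datum $w=(x,p)$ starts at $(0,x)$, in the cell that contains all nearby points with $t>0$ (there is such a cell for almost every $x$). In a cell $\sigma$ it moves with constant momentum $p$ and velocity $\dot x=\nabla H_\sigma(p)$. When it reaches a point of $\partial\sigma$ that belongs to exactly one other cell $\sigma'$, we speak of a {\em hit}, and Definition~\ref{def:snell} is applied with $H^-=H_\sigma$ and $H^+=H_{\sigma'}$. The ray also ends if it reaches any other point of $\partial\sigma$ or if its hits accumulate.

We write $z(t)=(t,x(t))$ for the ray and $w_h(t)=(x(t),p(t))$ for its state, taken right-continuous. Let $\Phi_t(w)$ be the solution of \eqref{eq:hamilton} with the same initial datum. Given $T>0$, the {\em error} is
\[
\Err_h(w)\coloneqq\min\Big\{1,\ \sup_{0\leq t\leq T}|w_h(t)-\Phi_t(w)|\Big\},
\]
with $\Err_h(w)\coloneqq1$ if the Snell ray is not defined on all of $[0,T]$.
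\end{defi}

\begin{notation}
We fix $T>0$ and a compact set $B\subset\R^n\times(\R^n\setminus\{0\})$, and choose $R>1$ so that
\[
\Phi_t(B)\subset D\coloneqq\{|x|<R,\ 1/R<|p|<R\},\qquad 0\leq t\leq T.
\]
We write $A_1\lesssim A_2$, or $A_1=O(A_2)$, for an inequality with a constant depending only on $n,\C,\Lambda,T,B$, and $A_1\approx A_2$ if it holds in both directions. The mesh size is always small in terms of these data.

All curves considered below stay well inside a fixed compact subset of $Q$, and sums over cells involve only the cells that meet this set. All momenta lie in a fixed compact annulus $\A\subset\R^n\setminus\{0\}$. At a hit, $p$ and $a$ denote the incoming momentum and normal speed, and $\ell\coloneqq\max\{h_\sigma,h_{\sigma'}\}$. Finally,
\[
(\kappa,\beta)\coloneqq(1,\tfrac14)\ \text{ if } n\geq3,\qquad (\kappa,\beta)\coloneqq(\tfrac12,\tfrac1{13})\ \text{ if } n=2.
\]
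\end{notation}

\section{Snell rays and the Liouville measure}
\label{sec:liouville}

\subsection{A single hit}
The first lemma controls the jump of the momentum uniformly in the causal character of the face.

\begin{lemma}
\label{lem:hit}
There is a constant $M$ such that every hit with $1/R\leq|p|\leq R$ and $a\geq M\ell$ is a refraction or a reflection, and has the following properties:
\begin{itemize}
\item[(i)] $|\lambda|\leq1/(2R)$, $|\lambda|\lesssim\ell/a$ and $|p\wedge\nu'|\,|\lambda|\lesssim\sqrt\ell$.
\item[(ii)] If it is a reflection, then $a^2\lesssim\ell$ and $g^+\geq0$ on $\R$.
\item[(iii)] $\displaystyle\Big|\lambda+\frac{H_{\sigma'}(p)-H_\sigma(p)}{a}\Big|\lesssim\frac\ell a\min\Big\{1,\frac{\ell}{a^2}\Big\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $b\coloneqq|p\wedge\nu'|^2$, and observe that $(p+\lambda\nu')\wedge\nu'$ does not depend on $\lambda$. By (D3) and strong convexity, there are constants $c_0,C_0>0$ such that
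\[
|g^+-g^-|\leq C_0\ell,\qquad c_0b\leq(g^-)''\leq C_0b\qquad\text{for }|\lambda|\leq1/(2R).
\]
In each of the two cases below we define a number $\lambda_1\lesssim\ell/a$. We choose $M$ so large that $\lambda_1\leq1/(2R)$.

Suppose that $a^2\geq8C_0^2b\ell$, and let $\lambda_1\coloneqq4C_0\ell/a$. Then $(g^-)'\geq a/2$ on $[-\lambda_1,\lambda_1]$, so $g^+(-\lambda_1)<0<g^+(\lambda_1)$. Hence the ray is refracted, with $|\lambda|<\lambda_1$.

Suppose that $a^2<8C_0^2b\ell$, and let $\lambda_1\coloneqq C_1\sqrt{\ell/b}$. For a large constant $C_1$,
\[
g^-(\pm\lambda_1)\geq\tfrac12c_0b\lambda_1^2-a\lambda_1\geq3C_0\ell.
\]
Thus $g^-$ has a zero with negative derivative in $(-\lambda_1,0)$. Also $g^+(\pm\lambda_1)\geq2C_0\ell>g^+(0)$, so by convexity $g^+>0$ outside $(-\lambda_1,\lambda_1)$. If $g^+$ takes a negative value, the ray is refracted. Otherwise $g^+\geq0$ and the ray is reflected. Either way $|\lambda|<\lambda_1$.

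In both cases $\sqrt b\,\lambda_1\lesssim\sqrt\ell$, so (i) and (ii) hold. The left-hand side of (iii) is $O(\ell/a)$ by (i), and this suffices for a reflection by (ii). For a refraction we also have
\[
0=g^+(\lambda)=a\lambda+H_{\sigma'}(p)-H_\sigma(p)+O(\lambda^2+\ell|\lambda|),
\]
which gives the bound $O(\ell^2/a^3)$ because $a\lesssim1$.
\end{proof}

Next we measure the set of grazing directions.

\begin{lemma}
\label{lem:slab}
Let $\nu$ be a unit vector and $u(p)\coloneqq\nu\cdot(1,\nabla\tilde H(p))$, where $\tilde H$ is $H(z,\cdot)$ or $H_\sigma$. For $0<s<1/2$,
\[
|\{p\in\A:|u|\leq s\}|\lesssim s^\kappa,\qquad
\int_\A\min\Big\{1,\frac{s^2}{u^2}\Big\}dp\lesssim s^\kappa,\qquad
\int_\A\frac{s\,dp}{s+|u|}\lesssim s^\kappa|\log s|.
\]
\end{lemma}
\begin{proof}
If $|\nu'|$ is below a small constant, then $|u|\geq1/2$. Otherwise $u$, which is homogeneous of degree $0$, restricts on $S^{n-1}$ to a height function of a uniformly strongly convex hypersurface parametrized by its normal. Its only critical points are a maximum and a minimum at $\pm\nu'/|\nu'|$. They are uniformly non-degenerate, and the gradient is bounded below away from them. By the Morse lemma, the first bound reduces to estimating the volume of a shell $\{c\leq|y|^2\leq c+2s\}$ in the unit ball of $\R^{n-1}$. This volume is $O(s)$ for $n\geq3$ and $O(\sqrt s)$ for $n=2$. The other two bounds follow by summing over dyadic values of $|u|$.
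\end{proof}

\subsection{Stopped rays and their defect}
We follow a ray only while Lemma~\ref{lem:hit} applies to it.

\begin{defi}
A hit is {\em degenerate} if $a<M\ell$. For $w\in B$, the {\em stopping time} $\zeta(w)$ is the least of the following: $T$, the time of the first degenerate hit, the first time with $w_h(t)\notin D$, and the time at which the ray ends. From now on only hits at times $t\leq\zeta$ are counted. At a degenerate hit the ray keeps its incoming momentum and velocity. All functions along the ray are extended as constants for $t\geq\zeta$.
\end{defi}

\begin{lemma}[Invariance of the Liouville measure]
\label{lem:liouville}
Up to its stopping time, almost every ray has finitely many hits and meets no point belonging to three or more cells. Moreover:
\begin{itemize}
\item[(i)] For each $t$, the map $w\mapsto w_h(t)$ is injective and measure preserving on $\{\zeta>t\}$, up to a null set.
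\item[(ii)] For all measurable functions $\varphi_\sigma(z,p)\geq0$,
\begin{equation}
\label{eq:flux}
\int_B\sum_{\textup{hits}}\frac\ell a\,\varphi_\sigma(z,p)\,dw\lesssim\sup_{\sigma,\ z\in\partial\sigma}\int_{\A\cap\{a>0\}}\varphi_\sigma(z,p)\,dp.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
In a cell, $(z,p)$ follows the divergence-free field $(1,\nabla H_\sigma(p),0)$. Its flux through a slice $\{t=\text{const}\}$ is $dx\,dp$, and its flux through a facet is $|a|\,dA\,dp$. The map that sends $p$ to the restriction of $(-H_\sigma(p),p)$ to the facet has Jacobian $|a|$. Hence the latter flux is the product of $dA$ and the Lebesgue measure of the restricted covector, and it is preserved by Definition~\ref{def:snell}.

Consequently, for each finite sequence of cells, the maps that send $w$ to its $k$th hit and to its state at time $t$ are local diffeomorphisms preserving these measures. The rays that run into a subspace of codimension $2$ form a null set.

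A stopped ray can be traced backwards in only one way. Indeed, a state that leaves a facet into $\sigma$ has at most two possible predecessors, one on each side, and both lie on the same line of covectors. Suppose that the one in $\sigma$ is a non-degenerate hit which produces this state by reflection. Then $g^+\geq0$ by Lemma~\ref{lem:hit}(ii), so $g^+$ has no zero with non-zero derivative and there is no predecessor on the other side. This proves (i). It also shows that distinct pairs $(w,k)$ give distinct hits. Therefore
\[
\int_B\sum_{\text{hits}}\varphi_\sigma\,dw\leq\sum_\sigma\int_{\partial\sigma}\int_{\A\cap\{a>0\}}\varphi_\sigma\,a\,dp\,dA.
\]
With $\varphi_\sigma=1$, we see that the number of hits is finite almost everywhere. To obtain \eqref{eq:flux}, replace $\varphi_\sigma$ by $\ell\varphi_\sigma/a$ and use that, by (D1) and (D2),
\[
\sum_\sigma\int_{\partial\sigma}\ell\,dA\lesssim\sum_\sigma h_\sigma^{n+1}\lesssim1.\qedhere
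\]
\end{proof}

The {\em defects} of the stopped ray in the two equations \eqref{eq:hamilton} are
\[
e(t)\coloneqq\dot x(t)-H_p(z(t),p(t)),\qquad
m(t)\coloneqq p(t)-p(0)+\int_0^tH_x(z,p)\,dt',\qquad t\leq\zeta.
\]
By (D3), $|e|\lesssim h_\sigma$ while the ray is in $\sigma$. We write $\Var$ for the total variation in $t$.

\begin{prop}
\label{prop:defect}
The following estimates hold:
\begin{gather}
\int_B\big(\Var m+\Var e+\Var\dot x\big)\,dw\lesssim1,\label{eq:var}\\
|\{\zeta<T\}|+\int_B\Err_h\,dw\lesssim h^\kappa+\int_B\sup_t|m(t)|\,dw.\label{eq:reduction}
\end{gather}
\end{prop}
\begin{proof}
The functions $m,e,\dot x$ have bounded derivatives between hits, and jumps $O(\ell/a)$ by Lemma~\ref{lem:hit}(i) and (D3). So \eqref{eq:var} follows from \eqref{eq:flux}.

At a degenerate hit, $1\leq M\ell/a$ and $a\leq Mh$. By \eqref{eq:flux} and Lemma~\ref{lem:slab}, the rays stopped by such a hit have measure $O(h^\kappa)$. For almost every other ray, Gronwall's inequality gives
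\[
\sup_{t\leq\zeta}|w_h(t)-\Phi_t(w)|\lesssim h+\sup_t|m(t)|.
\]
If $\zeta<T$ for such a ray, then $w_h(\zeta)\notin D$, and the left-hand side is bounded below by a positive constant. This proves \eqref{eq:reduction}.
\end{proof}

\section{Convergence on arbitrary meshes}
\label{sec:main}
By \eqref{eq:reduction}, we have to show that $m$ is small in the mean, although its total variation is of order $1$. We treat separately the contribution of the cells of each size.

\subsection{Initial definitions}
A {\em window} of length $\tau\in2^{\Z}h$, $\tau\leq1$, is an interval $I=[k\tau,(k+1)\tau]$ with $k\geq0$ an integer and $k\tau<T$. For a function $u$ along the stopped rays, let $\osc_Iu$ be the diameter of $u(I)$, and put
\[
W[u](\tau)\coloneqq\sum_{|I|=\tau}\int_B\osc_Iu\,dw,\qquad V(\tau)\coloneqq\tau\big(W[m](\tau)+W[e](\tau)\big).
\]
Clearly $W[u](2\tau)\leq W[u](\tau)\leq2W[u](2\tau)$. Together with \eqref{eq:var}, this gives
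\begin{equation}
\label{eq:mono}
W[u]\text{ is non-increasing},\qquad V\text{ is non-decreasing},\qquad V(\tau)\lesssim\tau.
\end{equation}

Let $Q_r$ be the union of the cells of size $r$, and let $U_\sigma(z,p)\coloneqq H_\sigma(p)-H(z,p)$. For $t\leq\zeta$ we define
\begin{equation}
\label{eq:mr}
m_r(t)\coloneqq\int_0^t1_{Q_r}(z)H_x(z,p)\,dt'+\sum\frac{U_\sigma(z,p)}{a}\,\nu_\sigma'.
\end{equation}
The sum runs over the refractions in $(0,t]$ and over the cells $\sigma$ of size $r$ that are left or entered at each of them. Here $\nu_\sigma$ is the outward unit normal of $\sigma$, and $p,a$ are the incoming values. At a refraction from $\sigma$ to $\sigma'$, the terms of the two cells add up to $-(H_{\sigma'}-H_\sigma)(p)\,\nu'/a$. By Lemma~\ref{lem:hit}, $m-\sum_rm_r$ is thus a step function with jumps $O\big((\ell/a)\min\{1,h/a^2\}\big)$. From \eqref{eq:flux} and Lemma~\ref{lem:slab},
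\begin{equation}
\label{eq:nonlinear}
\int_B\Var\Big(m-\sum_rm_r\Big)dw\lesssim h^{\kappa/2}.
\end{equation}

\begin{notation}
\label{not:parameters}
Up to and including Proposition~\ref{prop:scale}, we fix a size $r$ and a sufficiently small power of two $\delta$ with $r\leq\delta^{1/\beta}$. We put
\[
(s,L)\coloneqq(\delta,\delta^{-2})\ \text{ if } n\geq3,\qquad (s,L)\coloneqq(\delta^2,\delta^{-6})\ \text{ if } n=2,\qquad \varepsilon\coloneqq sr.
\]
The number $\delta$ is the accuracy we aim at, and $s$ is the threshold for grazing incidence. Rays will be compared with geodesics up to a distance $\varepsilon$, on windows of length $\tau\in[r,Lr]$. In both cases,
\begin{equation}
\label{eq:parameters}
s^\kappa=\delta,\qquad L^2r\delta\leq s,\qquad Lr\leq\delta s,\qquad r\leq\delta s^2,\qquad \delta/s\leq\delta^2L.
\end{equation}
We write $A_1\lessapprox A_2$ for $A_1\lesssim|\log r|^CA_2$. No constant depends on $r$ or $\delta$.

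Given a window $I=[t_0,t_0+\tau]$ and $w\in D$, we denote by $(\bar x,\bar p)$ the solution of \eqref{eq:hamilton} with state $w$ at time $t_0$, and we set $\gamma(t)\coloneqq(t,\bar x(t))$.
\end{notation}

\subsection{Averages along the smooth geodesics}
Let $\rho$ be a smooth probability density supported in the unit ball of $\R^n$, and let $\rho_\varepsilon\coloneqq\varepsilon^{-n}\rho(\cdot/\varepsilon)$. With $U\coloneqq\sum_{h_\sigma=r}1_\sigma U_\sigma$, define
\[
F(t,x,p)\coloneqq\int U(t,y,p)\,\nabla\rho_\varepsilon(x-y)\,dy,\qquad
X_I(w)\coloneqq\sup_{t\in I}\Big|\int_{t_0}^tF(\gamma,\bar p)\,dt'\Big|.
\]
The next lemma contains the cancellation between different cells.

\begin{lemma}
\label{lem:xray}
For $r\leq\tau\leq Lr$, we have $\sum_{|I|=\tau}\|X_I\|_{L^2(D)}^2\lessapprox\delta^2Lr$.
\end{lemma}
\begin{proof}
Multiply $U$ by a cutoff function of $p\neq0$ equal to $1$ on $\A$, and expand in a Fourier series on a large cube. On $\A$ this gives $U=\sum_{j\in\Z^n}u_j(z)\phi_j(p)$, where the $\phi_j$ are exponentials. Write $\langle j\rangle\coloneqq1+|j|$.

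By (D3), $|u_j|\lesssim r\langle j\rangle^{-N}$, and inside each cell $|\nabla u_j|\lesssim\langle j\rangle^{-N}$. There are $O(r^{-n-1})$ cells of size $r$, and their boundaries have total area $O(1/r)$. Hence $u_j$ has total variation $O(\langle j\rangle^{-N})$ on $Q$, and
\[
\|u_j(\cdot+(0,y))-u_j\|_{L^2(Q)}^2\lesssim r|y|\langle j\rangle^{-2N}.
\]
Let $P_k$, $k=1,2,4,\ldots$, be Littlewood--Paley projections in $x$, with $P_1$ containing the low frequencies. The preceding bounds imply $\|P_ku_j\|_{L^2}^2\lesssim(r/k)\langle j\rangle^{-2N}$. Thus $F=\sum_{j,k}g_{jk}\phi_j$, where $g_{jk}\coloneqq P_ku_j*_x\nabla\rho_\varepsilon$ satisfies
\[
\|g_{jk}\|_{L^2(Q)}^2\lesssim kr(1+\varepsilon k)^{-2}\langle j\rangle^{-2N}.
\]

Let $J\subset I$ be an interval and $g=g_{jk}$. To estimate the left-hand side below, majorize $1_D$ by a smooth cutoff function and expand the square as an integral over $(t,t')\in J\times J$. For each pair $(t,t')$, take the state at time $t'$ as the variable of integration. Lemma~\ref{lem:wavefront} and Schur's test then give
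\begin{align*}
\Big\|\int_Jg(\gamma)\phi_j(\bar p)\,dt\Big\|_{L^2(D)}^2
&\lesssim\langle j\rangle^{N_0}\int_J\int_J\frac{\|g(t,\cdot)\|_{L^2}\|g(t',\cdot)\|_{L^2}}{(1+k|t-t'|)^{(n-1)/2}}\,dt\,dt'\\
&\lesssim\langle j\rangle^{N_0}\,\omega_k\int_J\|g(t,\cdot)\|_{L^2}^2\,dt.
\end{align*}
Here $N_0=N_0(n)$, and $\omega_k\coloneqq k^{-1}\log(2+k)$ for $n\geq3$, while $\omega_k\coloneqq(\tau/k)^{1/2}$ for $n=2$. We take $N\coloneqq N_0+n+3$.

Now partition every window of length $\tau$ into intervals $J$. By Minkowski's inequality,
\begin{equation}
\label{eq:partition}
\Big(\sum_J\Big\|\int_JF(\gamma,\bar p)\,dt\Big\|_{L^2(D)}^2\Big)^{1/2}\lesssim\sum_k\frac{(\omega_kkr)^{1/2}}{1+\varepsilon k}\lessapprox(\delta^2Lr)^{1/2}.
\end{equation}
For the last step, if $n\geq3$ the sum is $\lessapprox r^{1/2}$ and $\delta^2L=1$. If $n=2$, it is $\lesssim r^{1/2}(\tau/\varepsilon)^{1/4}$, and $(\tau/\varepsilon)^{1/2}\leq(L/s)^{1/2}=\delta^2L$.

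The supremum in $t$ is handled by the Rademacher--Menshov argument. Bisect the windows repeatedly until the length is below $r^3$, which takes $O(|\log r|)$ generations. Each $[t_0,t]\subset I$ is a union of at most one interval from each generation and a remainder of length at most $r^3$. The remainder contributes $O(r^2)$ to $X_I$, because $|F|\lesssim1/s$. Applying \eqref{eq:partition} to each generation finishes the proof.
\end{proof}

We also need to know how often $\gamma$ grazes a facet or passes close to its boundary. In the rest of this section, a {\em facet} $f$ is a facet of a specified cell $\sigma$ of size $r$, with outward unit normal $\nu_f$. Put
\[
I_f\coloneqq\{t\in I:\dist(\gamma(t),f)\leq2\varepsilon\},\qquad \alpha_f\coloneqq s+\min_{I_f}|\nu_f\cdot\dot\gamma|.
\]
We call $f$ {\em near} if $I_f\neq\emptyset$, and {\em marginal} if $\gamma(I)$ comes within $2\varepsilon$ of the relative boundary $\partial f$. Define two functions of $w\in D$:
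\[
Y_I\coloneqq X_I+\Big(\sum_{f\text{ near}}\frac{r^2}{\alpha_f^2}\Big)^{1/2},\qquad
Z_I\coloneqq s\tau+\sum_{f\text{ near}}\frac{rs}{\alpha_f^2}+\sum_{f\text{ marginal}}\frac r{\alpha_f}.
\]

\begin{lemma}
\label{lem:YZ}
For $r\leq\tau\leq Lr$,
\[
\sum_{|I|=\tau}\|Y_I\|_{L^2(D)}^2\lessapprox\delta^2Lr,\qquad \sum_{|I|=\tau}\|Z_I\|_{L^1(D)}\lessapprox\delta.
\]
\end{lemma}
\begin{proof}
There are $O(r^{-n-1})$ facets, and each can be near for only $O(1)$ windows of length $\tau$. Fix such a pair $f,I$ and a point $z_f\in f$. Let $t_f$ be the point of $I$ closest to the time coordinate of $z_f$, and use the state $(x,p)$ at time $t_f$ as the variable of integration. Put $v\coloneqq H_p(z_f,p)$ and $u\coloneqq\nu_f\cdot(1,v)$.

If $f$ is near, then $I_f$ lies within $O(r)$ of $t_f$, and on that range $\dot\gamma=(1,v)+O(r)$. Since $r\leq\delta s$, it follows that $\alpha_f\approx s+|u|$. It also follows that $\gamma(I_f)$ lies within $\varepsilon$ of the line through $(t_f,x)$ with direction $(1,v)$.

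Let $\pi$ be the projection along $(1,v)$ onto $\{t=t_f\}$. Then $x$ lies within $O(\varepsilon)$ of $\pi(f)$ if $f$ is near, and within $O(\varepsilon)$ of $\pi(\partial f)$ if $f$ is marginal. For $u\neq0$, the set $\pi(f)$ is convex, with diameter $O(r)$, volume $O(|u|r^n)$ and boundary $\pi(\partial f)$. For fixed $p$, these two sets of points $x$ therefore have measure $O((s+|u|)r^n)$ and $O(sr^n)$, respectively. Integrating in $p$ with Lemma~\ref{lem:slab} and summing, we obtain
\[
\sum_{|I|=\tau}\int_D\sum_{f\text{ near}}\frac{dw}{\alpha_f^2}\lessapprox\frac{\delta}{sr},\qquad
\sum_{|I|=\tau}\int_D\sum_{f\text{ marginal}}\frac{dw}{\alpha_f}\lessapprox\frac\delta r.
\]
The result follows from these bounds, Lemma~\ref{lem:xray} and \eqref{eq:parameters}.
\end{proof}

\subsection{Comparison with the Snell ray}
Let $c>0$ be a small constant, fixed in the next proof. A window $I=[t_0,t_0+\tau]$ is {\em good} for a stopped ray if
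\[
\osc_Im+\osc_Ie\leq c\,\varepsilon/\tau,
\]
and {\em bad} otherwise. Let $G_I$ be the sum of $r/a$ over the hits in $(t_0,t_0+\tau]$ that lie on the boundary of a cell of size $r$ and have $a\leq5s$.

\begin{lemma}
\label{lem:comparison}
For almost every ray and every window $I=[t_0,t_0+\tau]$ with $t_0<\zeta$:
\begin{itemize}
\item[(I)] If $r\leq\tau\leq Lr$ and $I$ is good, then $\osc_Im_r\lesssim(Y_I+Z_I)(w_h(t_0))+G_I$.
\item[(II)] If $\tau=r$, then $\osc_Im_r\lesssim G_I+r/s+(r/s^2)\Var_I\dot x$.
\end{itemize}
\end{lemma}
\begin{proof}
To prove (I), let $(\bar x,\bar p)$ start from $w_h(t_0)$ at time $t_0$, and fix $t\in I$ with $t\leq\zeta$. It suffices to bound $m_r(t)-m_r(t_0)$.

\medskip\noindent
(a) {\em The ray stays close to $\gamma$.} We may assume that $m_r$ is not constant on $I$. Then the ray is in a cell of size $r$ at some time of $I$, so $|e|\leq c\varepsilon/\tau+O(r)$ on $I$. By Gronwall's inequality,
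\[
|\dot x-\dot{\bar x}|+|p-\bar p|\lesssim c\varepsilon/\tau+r\quad\text{on }[t_0,t].
\]
By \eqref{eq:parameters}, $r\leq\delta\varepsilon/\tau$, and also $\varepsilon/\tau\leq s$. For $c$ and $\delta$ small we conclude that
\begin{equation}
\label{eq:tube}
|x-\bar x|\leq\varepsilon,\qquad|\dot x-\dot{\bar x}|\leq s,\qquad|p-\bar p|\leq s\qquad\text{on }[t_0,t].
\end{equation}

\medskip\noindent
(b) {\em Reduction to single facets.} The divergence theorem on each cell gives
\begin{equation}
\label{eq:divergence}
-\int_{t_0}^tF(\gamma,\bar p)\,dt'=\int_{t_0}^t\!\int1_{Q_r}(t',y)H_x(t',y,\bar p)\,\rho_\varepsilon(\bar x-y)\,dy\,dt'+\sum_{f\text{ near}}S_f,
\end{equation}
where
\[
S_f\coloneqq\int_{f\cap\{t_0<t'<t\}}U_\sigma(t',y,\bar p(t'))\,\nu_f'\,\rho_\varepsilon(\bar x(t')-y)\,dA(t',y).
\]
The left-hand side of \eqref{eq:divergence} is bounded by $X_I$. We compare the right-hand side with the increment of \eqref{eq:mr}.

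For a near facet, $\diam I_f\lesssim r$, so $\nu_f\cdot\dot\gamma$ varies by $O(r)$ on the convex hull of $I_f$. If $\alpha_f>4s$, then $\nu_f\cdot\gamma$ is monotone there, with slope comparable to $\alpha_f$ in absolute value. If $\alpha_f\leq4s$, then $r\lesssim\varepsilon/\alpha_f$. In either case,
\begin{equation}
\label{eq:If}
\diam I_f\lesssim\varepsilon/\alpha_f\lesssim rs/\alpha_f^2.
\end{equation}
At a time $t'$ outside all the sets $I_f$, the function $1_{Q_r}$ is constant on the ball of radius $2\varepsilon$ about $\gamma(t')$. By \eqref{eq:tube} and \eqref{eq:If}, the first term on the right of \eqref{eq:divergence} thus differs from the increment of the integral in \eqref{eq:mr} by $O(s\tau+\sum_f|I_f|)=O(Z_I)$.

It remains to compare $S_f$ with the sum $J_f$ of those terms of \eqref{eq:mr} that come from $f$ during $(t_0,t]$. By \eqref{eq:tube}, the ray can meet $f$ only at times in $I_f$.

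\medskip\noindent
(c) {\em Facets with $\alpha_f\leq4s$.} Every hit on such a facet has $a\leq5s$, so the corresponding $|J_f|$ add up to $O(G_I)$. The support of the integrand of $S_f$ is covered by $O(r/\varepsilon)$ balls of radius $\varepsilon$, each of which meets $f$ in a set of area $O(\varepsilon^n)$. Since $|U_\sigma|\lesssim r$, we get $|S_f|\lesssim r/s\lesssim rs/\alpha_f^2$.

\medskip\noindent
(d) {\em Facets with $\alpha_f>4s$.} On $[t_0,t]$, consider the ray $z$, the translates $\gamma_y\coloneqq\gamma-(0,y)$ with $|y|\leq\varepsilon$, and the curves $(1-\theta)z+\theta\gamma_y$ with $0\leq\theta\leq1$. All of them lie within $\varepsilon$ of $\gamma$, with velocities within $s$ of $\dot\gamma$. On the convex hull of $I_f$, their components along $\nu_f$ are therefore strictly monotone, with slopes comparable to $\alpha_f$ in absolute value. Hence each curve meets $f$ at most once.

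The map $f\ni(t',y')\mapsto\bar x(t')-y'$ has Jacobian $|\nu_f\cdot\dot\gamma(t')|$. It follows that $S_f=\int J_f(y)\rho_\varepsilon(y)\,dy$, where
\[
J_f(y)\coloneqq\frac{U_\sigma(\gamma_y(t_y),\bar p(t_y))}{|\nu_f\cdot\dot\gamma(t_y)|}\,\nu_f'
\]
if $\gamma_y$ meets $f$ at a time $t_y\in(t_0,t)$, and $J_f(y)\coloneqq0$ otherwise. In particular, $|J_f|+|S_f|\lesssim r/\alpha_f$. The marginal facets thus contribute $O(Z_I)$. By (D1) and (D2), only $O(1)$ facets have $t_0\in I_f$ or $t\in I_f$, and these contribute $O(Y_I)$.

For any other facet, our curves avoid $\partial f$ and their endpoints avoid $f$. The set of $\theta$ for which $(1-\theta)z+\theta\gamma_y$ meets $f$ is closed by compactness and open by strict monotonicity. So the ray meets $f$ if and only if $\gamma_y$ does. When they do, the hit occurs before $\zeta$, and it is a refraction because the normal velocity keeps its sign. By \eqref{eq:tube} and \eqref{eq:If}, the two meeting points differ by $O(\varepsilon/\alpha_f)$, and the two momenta and normal speeds differ by $O(s)$. On $\sigma$ we have $|\partial_zU_\sigma|\lesssim1$ and $|U_\sigma|+|\partial_pU_\sigma|\lesssim r$. Therefore
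\[
|J_f-J_f(y)|\lesssim\frac{\varepsilon}{\alpha_f^2}+\frac{rs}{\alpha_f}+\frac{rs}{\alpha_f^2}\lesssim\frac{rs}{\alpha_f^2}.
\]
These facets contribute $O(Z_I)$, and (I) is proved.

\medskip
To prove (II), observe that the integral in \eqref{eq:mr} contributes $O(r)$, the hits with $a\leq5s$ contribute $O(G_I)$, and every other hit contributes $O(r/s)$. During $I$ the ray meets $O(1)$ facets. Between two consecutive hits on the same facet $f$, the function $\nu_f\cdot\dot z$ has mean zero. If the second hit has $a>5s$, then $\dot x$ varies by at least $5s$ between them. So the number of hits on facets with $a>5s$ is $O(1+s^{-1}\Var_I\dot x)$.
\end{proof}

\subsection{The convergence theorem}
We first bound $m_r$ in terms of the square root of the full defect.

\begin{prop}
\label{prop:scale}
With the parameters of Notation~\ref{not:parameters},
\[
W[m_r](Lr)\lessapprox\delta+\delta\Big(\frac{L\,V(Lr)}{s}\Big)^{1/2}.
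\]
\end{prop}
\begin{proof}
By Markov's inequality,
\begin{equation}
\label{eq:bad}
\sum_{|I|=\tau}|\{w\in B: I\text{ is bad}\}|\lesssim V(\tau)/\varepsilon.
\end{equation}
For each ray, start with the windows of length $Lr$. Keep the good ones, bisect the bad ones, and repeat until the length $r$ is reached. This yields a partition into three kinds of windows: good ones of length $Lr$, shorter good ones with a bad parent, and bad ones of length $r$. Since the oscillation is subadditive, it suffices to bound the integral over $B$ of $\sum\osc_Im_r$, with $I$ running over this partition. Windows with $t_0\geq\zeta$ contribute nothing. To the others we apply Lemma~\ref{lem:comparison}, using (I) for the good windows and (II) for the bad ones.

The terms $G_I$ contribute $O(s^\kappa)=O(\delta)$ in total, by \eqref{eq:flux} and Lemma~\ref{lem:slab}. By Lemma~\ref{lem:liouville}(i), the bounds of Lemma~\ref{lem:YZ} also hold for $Y_I(w_h(t_0))$ and $Z_I(w_h(t_0))$, regarded as functions on $\{\zeta>t_0\}$. There are $O(|\log r|)$ lengths, so the terms $Z_I$ contribute $\lessapprox\delta$.

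For the terms $Y_I$ we use the Cauchy--Schwarz inequality in $(I,w)$. There are $O(1/(Lr))$ windows of length $Lr$, and they contribute
\[
\lessapprox(\delta^2Lr)^{1/2}(Lr)^{-1/2}=\delta.
\]
A window of length $\tau<Lr$ is used only when its parent is bad. By \eqref{eq:bad} and \eqref{eq:mono}, the windows of each such length contribute
\[
\lessapprox(\delta^2Lr)^{1/2}\Big(\frac{V(2\tau)}{\varepsilon}\Big)^{1/2}\leq\delta\Big(\frac{L\,V(Lr)}s\Big)^{1/2}.
\]
Finally, by \eqref{eq:bad}, \eqref{eq:mono} and \eqref{eq:var}, the remaining terms from the bad windows of length $r$ contribute
\[
\lesssim\frac rs\,\frac{V(r)}\varepsilon+\frac r{s^2}\lesssim\frac r{s^2}\leq\delta.\qedhere
\]
\end{proof}

\begin{thm}[Convergence of Snell rays in the mean]
\label{thm:main}
Let $\C$ be a cone structure as in \S~\ref{sec:prelim}, let $\Lambda\geq1$ and $T>0$, and let $B\subset\R^n\times(\R^n\setminus\{0\})$ be compact. There are $C,h_0>0$ such that every discretization of $\C$ satisfying \textup{(D1)--(D3)}, with mesh size $h\leq h_0$, obeys
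\[
|\{\zeta<T\}|+\int_B\Err_h\,dw\leq C\,h^\beta|\log h|^C,
\]
where $\beta=1/4$ if $n\geq3$ and $\beta=1/13$ if $n=2$.
\end{thm}
\begin{proof}
Let $\delta$ be the power of two with $h^\beta\leq\delta<2h^\beta$, and let $s,L$ be the corresponding parameters. Put
\[
W\coloneqq W[m](Lh)+W[e](Lh)=\frac{V(Lh)}{Lh}.
\]
This number is finite by \eqref{eq:var}, and $\int_B\sup_t|m|\,dw\leq W$. By \eqref{eq:reduction}, it suffices to prove $W\lesssim\delta|\log h|^C$.

There are $O(|\log h|)$ sizes $r$ with $h^4<r\leq h$. For each of them, Proposition~\ref{prop:scale}, \eqref{eq:mono} and the inequality $L^2h\delta\leq s$ give
\[
W[m_r](Lh)\leq W[m_r](Lr)\lesssim|\log h|^C\Big(\delta+\delta\Big(\frac{L^2hW}{s}\Big)^{1/2}\Big)\leq|\log h|^C\big(\delta+\sqrt{\delta W}\big).
\]

For $r\leq h^4$, we apply Proposition~\ref{prop:scale} with a different accuracy, namely the power of two $\delta_r$ such that $r^{1/14}\leq\delta_r<2r^{1/14}$. Its parameters satisfy $L_r^2r\leq s_r$ and $L_rr\leq r^{4/7}\leq h$. As $V(L_rr)\lesssim L_rr$, we obtain
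\[
W[m_r](Lh)\leq W[m_r](L_rr)\lesssim r^{1/14}|\log r|^C\lesssim r^{1/16}.
\]
The sum over these sizes is $O(h^{1/4})=O(\delta)$.

The remainder in \eqref{eq:nonlinear} contributes $O(h^{\kappa/2})=O(\delta)$. Since $|e|\lesssim h$, we also have $W[e](Lh)\lesssim1/L\leq\delta$. Altogether,
\[
W\lesssim|\log h|^{C}\big(\delta+\sqrt{\delta W}\big),
\]
and hence $W\lesssim\delta|\log h|^{2C}$.
\end{proof}

\section{Cartesian grids}
\label{sec:grid}
In the {\em Cartesian discretization}, the cells are the cubes of the lattice $h\Z^{n+1}$. They all have size $h$, and each one carries the cone of $\C$ at its center.

\subsection{The optimal order}
In this case the cancellation is exhibited by an explicit corrector, as in classical averaging theory.

\begin{thm}[Order $1/2$ on Cartesian grids]
\label{thm:grid}
Assume that $n\geq3$, or that $n=2$ and $\partial_t$ is timelike. Then the Cartesian discretization satisfies $\int_B\Err_h\,dw\lesssim\sqrt h$.
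\end{thm}
\begin{proof}
Fix $i\in\{1,\ldots,n\}$ and let $m^i$ be the $i$th component of $m$. Define the following functions of $(z,p)$:
\[
u\coloneqq H_{p_i},\qquad \mu\coloneqq\frac h{u^2+h},\qquad \Psi\coloneqq H_{x^i}\,\frac{h\,u}{u^2+h}.
\]
Then $|\Psi|\lesssim\sqrt h$ and $|\partial_z\Psi|+|\partial_p\Psi|\lesssim\mu$. Moreover, uniformly in $z$,
\begin{equation}
\label{eq:mu}
\int_\A\mu\,dp\lesssim\sqrt h.
\end{equation}
For $n\geq3$ this is Lemma~\ref{lem:slab}. For $n=2$, the origin is interior to $K_z$, so the critical values of $u$ stay away from $0$ on compact sets, and the proof of that lemma applies with $\kappa=1$.

Let $S\in[-\frac12,\frac12]$ be the difference between $x^i$ and the $i$th spatial coordinate of the center of the current cell, divided by $h$. We estimate the variation of $m^i-S\Psi$ along a stopped ray. Between hits $\dot x^i=u+O(h)$, and so
\[
\frac d{dt}(m^i-S\Psi)=H_{x^i}\Big(1-\frac{\dot x^iu}{u^2+h}\Big)+O(\mu)=O(\mu).
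\]

We claim that the jump at a non-degenerate hit is $O(\mu h/a)$. Since $|H_{pp}\nu'|\lesssim|p\wedge\nu'|$, Lemma~\ref{lem:hit}(i) shows that $u$ varies by $O(\sqrt h)$ on the segment from $p$ to $p+\lambda\nu'$. Hence $\mu$ varies by a bounded factor on this segment, and $\Psi$ jumps by $O(\mu h/a)$. This proves the claim unless $\nu=\pm dx^i$, because at the other faces $m^i$ and $S$ do not jump.

If $\nu=\pm dx^i$, then $a=\pm u+O(h)$ and $\mu\approx\min\{1,h/a^2\}$. Let $C_1$ be a large constant. For $a^2\leq C_1h$, the claim follows from $|\lambda|\lesssim h/a$ and $|\Psi|\lesssim\sqrt h\lesssim h/a$. For $a^2>C_1h$, the hit is a refraction, $S$ jumps by $\mp1$, and $H_{\sigma'}-H_\sigma=\pm hH_{x^i}+O(h^2)$. By Lemma~\ref{lem:hit}(iii), $m^i$ jumps by
\[
-hH_{x^i}/a+O(h^2/a^3).
\]
The same expression gives $\mp\Psi$, and the claim follows.

Therefore
\[
\sup_t|m^i|\lesssim\sqrt h+\int_0^\zeta\mu\,dt+\sum_{\text{hits}}\frac ha\,\mu.
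\]
By Lemma~\ref{lem:liouville} and \eqref{eq:mu}, the integral over $B$ of the right-hand side is $O(\sqrt h)$. Now apply \eqref{eq:reduction}.
\end{proof}

\subsection{The capture phenomenon}
A ray that enters a cell almost parallel to a family of faces may travel a long way before it meets another of them. During that time it does not feel the component of the force normal to these faces.

\begin{exe}[A mirage]
\label{ex:mirage}
Write $y\coloneqq x^n$ and $p=(p',p_n)$. Let $H=|p|/\mathsf n(y)$, where the refractive index $\mathsf n$ is smooth, positive, non-increasing and locally constant for $|y|\geq1$, and satisfies $\mathsf n^2=1-y$ for $|y|\leq1/2$. Along a cone geodesic, $H$ and $p'$ are conserved. Suppose that it starts at height $y_0$, with elevation angle $\theta$. As long as $|y|\leq1/2$,
\[
(p_n/H)^2=y_*-y,\qquad(|p'|/H)^2=1-y_*,\qquad y_*\coloneqq\sin^2\theta+y_0\cos^2\theta.
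\]
Let $B$ be a closed ball in the open set of initial data with $-1/4<y_0<0$, $\theta>0$ and $0<y_*<1/4$. The geodesics from $B$ rise to the height $y_*$ and then descend. Choose $T$ so that all of them have returned to $\{y<0\}$ at time $T$.

In the Cartesian discretization, all cubes of the layer $jh\leq y\leq(j+1)h$ carry the same cone. We may therefore regard the hyperplanes $y=jh$ as the only interfaces, which merely extends Definition~\ref{def:ray} to a null set of initial data. Snell's law conserves $H_\sigma(p)$ and $p'$. In the $j$th layer we thus have
\[
(p_n/H_\sigma)^2=y_h-(j+\tfrac12)h,\qquad(|p'|/H_\sigma)^2=1-y_h,
\]
where
\[
y_h\coloneqq\sin^2\theta+\big(\lfloor y_0/h\rfloor+\tfrac12\big)h\cos^2\theta=y_*+O(h).
\]
Write $y_h/h-\frac12=j_*+\vartheta$, with $j_*\in\Z$ and $\vartheta\in(0,1]$. The Snell ray is refracted up to the layer $j_*$, in which $(p_n/H_\sigma)^2=\vartheta h$, and it is reflected at the top of that layer. We say that it is {\em captured} if this reflection has not taken place by time $T$.
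\end{exe}

\begin{thm}[Failure of convergence ray by ray]
\label{thm:failure}
In Example~\ref{ex:mirage}, the following hold:
\begin{itemize}
\item[(I)] On $[0,T]$, a captured ray is a Snell cone geodesic transverse to the interfaces. Its position differs at some time by at least $y_*/2$ from that of the cone geodesic.
\item[(II)] For every $w\in B$, there are arbitrarily small $h$ for which the ray is captured. In particular, $\limsup_{h\to0}\Err_h(w)>0$.
\item[(III)] For every sequence $h_k\to0$, the data whose rays are captured for infinitely many $k$ form a residual subset of $B$.
\item[(IV)] There is $c>0$ such that, for all small $h$, $\Err_h\geq c\sqrt h$ on a subset of $B$ of measure at least $c$.
\end{itemize}
\end{thm}
\begin{proof}
A captured ray undergoes only refractions, so it is a Snell cone geodesic by Remark~\ref{rem:snell}(2). Its height is increasing, whereas the height of the geodesic falls from $y_*$ to a negative value. This proves (I).

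In the layer $j_*$ the vertical speed is $(p_n/H_\sigma)/\mathsf n^2\leq2\sqrt{\vartheta h}$, so the ray needs a time at least $\frac12\sqrt{h/\vartheta}$ to cross it. Hence the ray is captured whenever
\begin{equation}
\label{eq:capture}
y_0/h\notin\Z,\qquad 0<\vartheta<h/(4T^2).
\end{equation}

Fix $w\in B$. As a function of $1/h$, the quantity $y_h/h$ is piecewise affine and tends to $+\infty$. Its jumps are downward, because $y_0<0$. It therefore takes every sufficiently large value. For each large integer $j$, choose $h$ with $y_0/h\notin\Z$ and $y_h/h-\frac12\in(j,j+j^{-2})$. Then $h\approx1/j$, so \eqref{eq:capture} holds for large $j$. This proves (II).

For small $h$, the derivative $\partial_\theta y_h$ lies between two positive constants on $B$. Consequently, the open set defined by \eqref{eq:capture} meets any given open subset of $B$ once $h$ is small enough. The union of these sets over $h=h_k$, $k\geq k_0$, is thus open and dense in $B$ for every $k_0$, which proves (III).

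For the same reason, $\vartheta\leq1/16$ on a subset of $B$ whose measure is bounded below. Between its two passages through $\{y=0\}$, the geodesic covers the horizontal distance
\[
d=2\sqrt{1-y_*}\int_0^{y_*}\frac{dy}{\sqrt{y_*-y}}=4\sqrt{y_*(1-y_*)},
\]
and the Snell ray covers
\[
d_h=2\sqrt{(1-y_h)h}\ \sum_{i=0}^{j_*}\frac1{\sqrt{i+\vartheta}}.
\]
Comparing the terms with $i\geq1$ with an integral, we see that the sum is at least $\vartheta^{-1/2}+2\sqrt{y_h/h}-3$. For $\vartheta\leq1/16$ this gives
\[
d_h-d\geq2\sqrt{(1-y_h)h}-O(h)\gtrsim\sqrt h.
\]
Both passages of the geodesic are transverse and take place in $(0,T)$, uniformly on $B$. So $|d_h-d|\lesssim\Err_h$ whenever $\Err_h$ is below a fixed constant, and (IV) follows.
\end{proof}

\begin{rem}
The example has two further consequences for the scheme:
\begin{enumerate}
\item The height is monotone along any Snell ray without reflections. Whatever their initial data, such rays cannot approximate an arc of a geodesic around its highest point. Hence total reflections are needed even to reproduce short, horismotic arcs.
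\item A Snell ray that starts horizontally inside a layer never bends, while the geodesic does. Thus all the rays orthogonal to one particular source, such as $\{t=x^1=0\}$, may fail to converge.
\end{enumerate}
\end{rem}

\section{Physical interpretations and applications}
\label{sec:applications}
We return to arbitrary discretizations satisfying (D1)--(D3) with a fixed $\Lambda$.

\subsection{Lightcones}
By Theorem~\ref{thm:failure}(III), the exceptional set in the next result can be residual in an open set.

\begin{cor}[Almost everywhere convergence]
\label{cor:ae}
Consider a sequence of discretizations with mesh sizes $h_k=2^{-k}$, and let $0<\beta'<\beta$. For almost every $w$ and every $T$, we have $\Err_{h_k}(w)=o(h_k^{\beta'})$. Moreover, for almost every event $q=(0,x)$, every cone geodesic from $q$ is a uniform limit on $[0,T]$ of Snell rays from $q$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, the series $\sum_kh_k^{-\beta'}\Err_{h_k}$ is integrable on compact sets for each integer $T$, so it is finite almost everywhere. By Fubini's theorem, for almost every $x$ convergence holds for a dense set of momenta. The last assertion follows from the continuity of $\Phi_t$ and a diagonal argument.
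\end{proof}

\subsection{Transport of radiation}
Let $f_0\geq0$ be a Lipschitz distribution function with compact support $B\subset\R^n\times(\R^n\setminus\{0\})$. In the absence of collisions it evolves into $f_t\coloneqq f_0\circ\Phi_t^{-1}$. Let $\mu_t^h$ be the image of $f_0\,dw$ under $w\mapsto w_h(t)$, where we use the Snell rays without stopping and discard those that have ended.

\begin{cor}[Convergence in total variation]
\label{cor:transport}
There is a constant $C$, depending also on $f_0$, such that
\[
\sup_{0\leq t<T}\|\mu^h_t-f_t\,dw\|_{TV}\leq C\,h^\beta|\log h|^C.
\]
\end{cor}
\begin{proof}
Let $B_t$ be the image of $\{\zeta>t\}$ under $w\mapsto w_h(t)$. By Lemma~\ref{lem:liouville}(i), the part of $\mu_t^h$ that comes from $\{\zeta>t\}$ has a density $f^h_t$ on $B_t$, with $f_t^h(w_h(t))=f_0(w)=f_t(\Phi_t(w))$. Since $f_t$ is bounded and Lipschitz,
\[
\int_{B_t}|f_t^h-f_t|\,dw\leq C\int_B\Err_h\,dw.
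\]
The other initial data carry a mass at most $C|\{\zeta<T\}|$. As $f_t$ and $f_0$ have the same mass, the mass of $f_t$ outside $B_t$ is at most the sum of these two bounds. Now apply Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Averages over small wavefronts}
\label{app}
The following is a standard consequence of the curvature of the cones. We include the proof because we need uniformity as $t-t'\to0$. Let $X(x,p)$ be the position at time $t$ of the solution of \eqref{eq:hamilton} with state $(x,p)$ at time $t'$.

\begin{lemma}
\label{lem:wavefront}
There are $\tau_0>0$ and $N_0=N_0(n)$ with the following property. Let $|t-t'|\leq\tau_0$, let $b$ be smooth and supported in $\R^n\times\A$, and let $g,\tilde g\in L^2(\R^n)$. Assume that $k=1$, or that $\hat g$ is supported in $\{k/2\leq|\eta|\leq2k\}$. Then
\[
\Big|\int g(X(x,p))\,\tilde g(x)\,b(x,p)\,dx\,dp\Big|\lesssim\frac{\|b\|_{C^{N_0}}\|g\|_{L^2}\|\tilde g\|_{L^2}}{(1+k|t-t'|)^{(n-1)/2}}.
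\]
\end{lemma}
\begin{proof}
Put $q\coloneqq t-t'$ and normalize $\|b\|_{C^{N_0}}=1$. By homogeneity, $X=x+q\Theta(x,\omega)$ with $\omega=p/|p|$, and $\Theta=H_p(t',x,\omega)+O(|q|)$ in every $C^j$ norm. For small $\tau_0$, the map $x\mapsto X(x,p)$ is a diffeomorphism with Jacobian close to $1$. The Cauchy--Schwarz inequality then settles the case $k|q|\leq1$.

Assume that $k|q|>1$. After integrating in $|p|$, we have to bound on $L^2$ the operator that sends $g$ to
\[
\int_{S^{n-1}}g(x+q\Theta)\,b_1(x,\omega)\,d\omega=\frac1{(2\pi)^n}\int e^{ix\cdot\eta}E(x,q\eta)\,\hat g(\eta)\,d\eta,
\]
where $b_1$ is bounded in $C^{N_0}$ and $E(x,\eta)\coloneqq\int_{S^{n-1}}e^{i\eta\cdot\Theta}b_1\,d\omega$. The map $\Theta(x,\cdot)$ parametrizes a uniformly strongly convex hypersurface, so the phase $\eta\cdot\Theta/|\eta|$ has exactly two critical points, both uniformly non-degenerate. If $N_0$ is large, stationary phase with parameters \cite[\S\S~1.1--1.2]{Sogge} gives
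\[
E=e^{i\varphi_+}b_++e^{i\varphi_-}b_-,\qquad|\partial_\eta^\alpha b_\pm(x,\eta)|\lesssim|\eta|^{-(n-1)/2-|\alpha|},
\]
for $|\eta|\geq1/4$ and $|\alpha|\leq n+1$. The critical values $\varphi_\pm(x,\eta)$ are smooth and positively homogeneous of degree $1$ in $\eta$, with bounded derivatives for $|\eta|=1$.

Let $\psi$ be a cutoff function supported in $\{1/4\leq|\eta|\leq4\}$ and equal to $1$ on $\{1/2\leq|\eta|\leq2\}$. Let $\mathcal T_\pm$ be the operator with kernel $e^{i(x\cdot\eta+\varphi_\pm(x,q\eta))}b_\pm(x,q\eta)\psi(\eta/k)$. The kernel of $\mathcal T_\pm\mathcal T_\pm^*$ is an integral in $\eta$ with phase
\[
(x-x')\cdot\eta+\varphi_\pm(x,q\eta)-\varphi_\pm(x',q\eta).
\]
After the substitution $\eta=k\eta'$, this phase is $k|x-x'|$ times a function of $\eta'$ with bounded derivatives, whose gradient has norm at least $1-O(|q|)\geq1/2$. Integrating by parts $n+1$ times bounds the kernel by a constant times
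\[
(k|q|)^{-(n-1)}k^n(1+k|x-x'|)^{-n-1}.
\]
By Schur's test, $\|\mathcal T_\pm\|\lesssim(k|q|)^{-(n-1)/2}$, and Plancherel's theorem finishes the proof.
\end{proof}

\end{document}
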